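\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\bS}{\mathbf S}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\title{The Generalized Likelihood Ratio Test Is Not Universal for
Gaussian MIMO--ISI:\\ Spherical Ensembles and Arbitrary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the generalized likelihood ratio test (GLRT), which fits the
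taps and noise covariance to each codeword and selects the best fit, is not
a universal decoder for Gaussian channels with intersymbol interference.
For the spherical ensemble on a cyclic multiple-input multiple-output
channel, we determine exactly when it attains the maximum-likelihood error
exponent. At every rate below the mutual information, it does so if and
only if the whitened channel is all-pass and satisfies a spatial balance
condition. A scalar channel must have a single nonzero tap. This answers a
question of Elkayam and Feder. We then show that no choice of code removes
the loss. For almost every channel with memory, the best GLRT exponent over
all codes is strictly below the sphere-packing exponent, and hence below
the reliability function above the critical rate. This holds at every power
and every positive rate below capacity when there is one receive antenna or
the noise covariance is known up to scale. Otherwise it holds at almost
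every power and rate. The proof shows that a code attaining the
sphere-packing exponent has an asymptotically linear posterior mean on a
tilted channel. A posterior sample then defeats the transmitted word under
a small perturbation of that channel. Finally, on the spherical ensemble
the GLRT always retains at least half of the matched exponent.
\end{abstract}

\section{Introduction}\label{sec:intro}
A receiver that does not know the taps of a Gaussian channel can estimate
them separately for each codeword and choose the word that best explains
the output. This is the generalized likelihood ratio test (GLRT), also
called joint maximum-likelihood channel estimation and decoding. We ask
whether it attains the error exponent of informed maximum-likelihood (ML)
decoding on a multiple-input multiple-output (MIMO) channel with
intersymbol interference (ISI). We consider both spherical random codes and
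arbitrary deterministic codes. In both cases the answer is negative for
almost every channel.

To see where a loss can arise, consider the outputs responsible for most ML
errors. They look like typical outputs of a different, \emph{tilted}
channel. The GLRT fits its model to this tilted channel, and the fitted
model must rank nearby competitors as the true likelihood does. The family
of all discrete memoryless channels is closed under tilting. There the GLRT
with a constant-composition code is the maximum mutual information decoder,
which is universal~\cite{ck}. The family of finite-tap channels with
temporally white noise is not closed under tilting.

Prior work shows that universal decoders exist for Gaussian ISI. Feder and
Lapidoth~\cite{fl} obtained one by merging matched decoders; see~\cite{pep}
for a recent treatment of merging. Merhav~\cite{merhav} and Huleihel and
Merhav~\cite{hm} studied metrics derived from backward channels. Elkayam
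and Feder~\cite{ef} constructed an explicit decoder for MIMO--ISI from
residual determinants in frequency blocks. It attains the ML exponent of
the spherical ensemble. They left open whether the finite-tap GLRT does
the same.

For the GLRT itself, Lapidoth and Telatar~\cite{lt} proved that it loses no
achievable rate on scalar Gaussian ISI channels. Lapidoth and
Ziv~\cite{lz} showed that it can fail to be universal for specially
constructed finite families. Erez and Feder~\cite{erez} and Shayevitz and
Feder~\cite{sf} improved on it for a given finite codebook at high
signal-to-noise ratio. These results do not determine whether it loses
exponent on a Gaussian ISI channel as the blocklength grows.

Our converse for arbitrary codes uses three known ideas. The first is
Haroutunian's change of channel~\cite{har}. The second is to compare the
transmitted word with a competitor drawn from the list of an auxiliary
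receiver. Somekh-Baruch~\cite{sb} uses such a receiver to bound the
mismatched reliability function of a discrete memoryless channel; see also
Asadi Kangarshahi and Guill\'en i F\`abregas~\cite{kg}. The third is that a
capacity-achieving Gaussian code has the estimation error of a Gaussian
input below its decoding threshold~\cite{mgs,bs}. We use this fact in the
form suggested by Verd\'u's mismatched-estimation formula~\cite{verdu}.

We combine these ideas as follows. A code that attains the sphere-packing
exponent is capacity-achieving for the tilted channel. On that channel its
posterior mean is asymptotically linear. The estimation error is therefore
a linear function of the input and the noise, and adding a filtered copy of
it to the output gives another Gaussian channel. To first order, this
perturbation changes the fit of the transmitted word and leaves the fit of
a posterior sample unchanged. Reliable decoding under all admissible
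perturbations forces a finite set of integral equations, which we call the
\emph{fit condition}. A positivity argument shows that generic channels
violate it. For spherical random codes, a direct variational argument gives
the fit condition and one further identity. We solve the two together and
show that they are also sufficient.

Section~\ref{sec:model} contains the model and the results.
Section~\ref{sec:tools} collects three probability estimates, and
Section~\ref{sec:tilt} studies the fit condition.
Section~\ref{sec:sphere} treats the spherical ensemble, and
Section~\ref{sec:codes} treats arbitrary codes.

\subsection*{Notation and preliminaries}
We write $A^*$ for the conjugate transpose, $\succeq$ for the positive
semidefinite order, and $z^+=\max\{z,0\}$. Scalar functions act on
Hermitian matrices through their eigenvalues. Logarithms are natural.

A \emph{filter} is a continuous $2\pi$-periodic matrix function $F$. Its
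frequency average is
\[
 \overline F=\int F:=\frac1{2\pi}\int_0^{2\pi}F(\omega)\,d\omega .
\]
A word is a matrix with $n$ columns, written in unitary discrete Fourier
coordinates unless stated otherwise. With $\omega_k=2\pi k/n$, the word
$Fx$ has columns $F(\omega_k)x_k$. We use the normalized inner product
$\ip ab_n=n^{-1}\Re\tr(ab^*)$ and its norm $\norm\cdot_n$. For random
words, $a\approx b$ means $\EE\norm{a-b}_n^2\to0$. The symbol $dy$ denotes
Lebesgue measure on $\CC^{s\times n}$ divided by $\pi^{ns}$.

We use the I--MMSE formula~\cite{gsv} in its complex form. If $\xi$ has a
finite second moment and $N$ is an independent standard complex Gaussian
word, then
\begin{equation}\label{eq:immse}
 \frac{d}{d\gamma}\,\frac1n I(\xi;\sqrt\gamma\,\xi+N)
 =\EE\norm{\xi-\EE[\xi\mid\sqrt\gamma\,\xi+N]}_n^2 .
\end{equation}

\section{Model and Main Results}\label{sec:model}
\subsection{Channel and decoding rules}
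We use the model of~\cite{ef}, with $t$ transmit and $s$ receive antennas.
In the time domain,
\begin{equation}\label{eq:channel}
 Y_\tau=\sum_{l=0}^L\mathsf H_lX_{\tau-l}+N_\tau,
 \qquad N_\tau\sim\CN(0,\Sigma)\ \text{i.i.d.},
\end{equation}
with indices modulo $n$ and $\Sigma\succ0$. The channel is fixed as
$n\to\infty$. Some taps may vanish, but not all. Put
\[
 H(\omega)=\Sigma^{-1/2}\sum_{l=0}^L\mathsf H_le^{-\mathrm il\omega},
 \qquad G=HH^* .
\]
Let $\cV$ be the space of $s\times t$ polynomials in $e^{-\mathrm i\omega}$
of degree at most $L$. It contains $H$ and is closed under left
multiplication by constant matrices.

The \emph{full} GLRT maximizes the likelihood over all taps and all noise
covariances. The \emph{scaled} GLRT knows the covariance up to a positive
factor. The two coincide when $s=1$. Whitening the output changes neither
decision, so we take $\Sigma=I$. Let $\cK$ be the set of positive definite
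matrices for the full rule, and the set of positive multiples of $I$ for
the scaled rule. The GLRT maximizes
\begin{equation}\label{eq:glrt}
 g(x,y)=\sup_{D\in\cV,\ \Lambda\in\cK}\ell_{D,\Lambda}(x,y),\qquad
 \ell_{D,\Lambda}(x,y)=\log\det\Lambda-\norm{\Lambda^{1/2}(y-Dx)}_n^2,
\end{equation}
over the codebook, breaking ties uniformly. The ML metric is $\ell_{H,I}$,
and the channel density with respect to $dy$ is $e^{n\ell_{H,I}}$.

Let $\Pi_x$ be the orthogonal projector onto the span of the $t(L+1)$
delayed rows of $x$. Write $Z_\cK=Z$ for the full rule and
$Z_\cK=(\tr Z/s)I$ for the scaled rule. Least squares gives
\begin{equation}\label{eq:residual}
 g(x,y)=\varphi(\widehat\Sigma(x,y)),\qquad
 \widehat\Sigma(x,y)=\tfrac1n\,y(I-\Pi_x)y^*,\qquad
 \varphi(Z)=-\log\det Z_\cK-s .
\end{equation}
The gradient of $\varphi$ at $Z\succ0$ is $-Z_\cK^{-1}$.

\subsection{Coding ensemble and code classes}
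The spherical ensemble $Q_1$ has $M=\max\{2,\lceil e^{nR}\rceil\}$
independent words, each uniform on $\{\norm x_n^2=P\}$. We write
$\underline E(\cdot,Q_1,R)$ for the lower limit of
$-n^{-1}\log\overline P_e$, where $\overline P_e$ is the ensemble-average
error probability. The relevant mutual information is
$C_{\rm w}=\int\log\det(I+PG/t)$.

We also consider two classes of deterministic code sequences. The
\emph{power class} requires only $\norm x_n^2\le P$ for every codeword. The
\emph{white class}, which we consider for $s\ge t$, models a transmitter
that does not shape its spectrum. It requires in addition that, at each
fixed lag, the cyclic autocorrelation matrix converges uniformly over the
codebook to that of a white input with covariance $(P/t)I$. For either
class, let
\[
 E^*_{\rm GLRT}(R)=\sup\ \limsup_{n\to\infty}-\frac1n\log P_e(\mathcal C_n),
\]
where $P_e$ is the average error probability of the GLRT. The supremum is
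over all sequences in the class with
$\liminf n^{-1}\log|\mathcal C_n|\ge R$. The codes may be designed for the
true channel and for the GLRT.

To state the benchmark, let $\rho\ge0$, let $b:[0,\infty)\to[0,\infty)$ be
continuous, and put
\begin{equation}\label{eq:tilt}
\begin{gathered}
 B=b(H^*H),\qquad S=I+HBH^*,\qquad S_x=B+\rho B(I+BH^*H)^{-1},\\
 A=S(S+\rho I)^{-1}H,\qquad K=(1+\rho)S(S+\rho I)^{-1}.
\end{gathered}
\end{equation}
The \emph{tilted channel} has response $A$ and noise spectrum $K$. With
input spectrum $S_x$, its output spectrum is $S$. For the two classes,
choose $b$ by
\begin{equation}\label{eq:b}
 \text{power:}\quad b(z)=(1+\rho)(\nu-1/z)^+,\qquad
 \text{white:}\quad b(z)+\frac{\rho\,b(z)}{1+zb(z)}=\frac Pt .
\end{equation}
The water level $\nu$ is the unique solution of $\int\tr S_x=P$. It is
continuous in $(\rho,P)$, since this integral is continuous and is strictly
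increasing in $\nu$ once it is positive. Define
\begin{equation}\label{eq:esp}
\begin{gathered}
 C_\rho=\int\log\det(K^{-1}S),\qquad
 E_0(\rho)=\rho C_\rho+\int\bigl[\rho\tr(I-S^{-1})-\log\det K\bigr],\\
 E_{\rm sp}(R)=\sup_{\rho>0}\,[E_0(\rho)-\rho R].
\end{gathered}
\end{equation}
For the power class, $C_0$ is the water-filling capacity, $C_1$ is the
critical rate, and $E_{\rm sp}$ is the sphere-packing exponent of
Ebert~\cite{ebert} and Gallager~\cite[Secs.~7.5 and~8.5]{gallager}. For the
white class these are their fixed-spectrum counterparts, and
$C_0=C_{\rm w}$. In both classes ML decoding attains $E_{\rm sp}(R)$ for
$C_1\le R<C_0$. Appendix~\ref{app:benchmark} recalls the standard argument.

\subsection{Channel conditions and main results}
Call the channel \emph{all-pass} if $H(\omega)^*H(\omega)=cI_t$ for all
$\omega$, with a constant $c>0$. Call it \emph{balanced} if $\overline G$
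is a multiple of an orthogonal projector.

\begin{theorem}[Spherical ensemble]\label{thm:sphere}
Let $0\le R<C_{\rm w}$. For the scaled GLRT,
\begin{equation}\label{eq:equality}
 \underline E(\mathrm{GLRT},Q_1,R)=\underline E(\mathrm{ML},Q_1,R)
\end{equation}
if and only if the channel is all-pass. For the full GLRT,
\eqref{eq:equality} holds if and only if the channel is all-pass and
balanced. In all other cases the GLRT exponent is strictly smaller.
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:sphere}.

A scalar channel is all-pass exactly when it has one nonzero tap. Thus the
GLRT loses exponent on every scalar channel with ISI, at every rate below
$C_{\rm w}$. The decoder of~\cite{ef} has no such loss.

The result for arbitrary codes uses the following conditions.
\begin{enumerate}
\item[(R1)] Some $D_1\in\cV$ satisfies $H^*D_1+D_1^*H\equiv I_t$ if
$s\ge t$, or $HD_1^*+D_1H^*\equiv I_s$ if $s<t$.
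\item[(R2)] The largest eigenvalue of $G(\omega)$ is not constant.
\item[(R3)] This eigenvalue attains its maximum at a single frequency,
where it is simple, and $\overline{G^2}-\overline G^{\,2}$ is not a
multiple of $\overline G$.
\end{enumerate}

\begin{theorem}[Arbitrary codes]\label{thm:codes}
Consider either code class and a channel satisfying {\rm(R1)} and
{\rm(R2)}.
\begin{enumerate}
\item[(a)] For the scaled GLRT, and for the full GLRT when $s=1$,
\begin{equation}\label{eq:strict}
 E^*_{\rm GLRT}(R)<E_{\rm sp}(R)
\end{equation}
for every $P>0$ and every $0<R<C_0$.
\item[(b)] For the full GLRT with $s\ge2$, under {\rm(R3)},
\eqref{eq:strict} holds for all such pairs $(P,R)$ outside a set of
Lebesgue measure zero.
\end{enumerate}
If $L\ge1$, then {\rm(R1)} and {\rm(R2)} hold for almost every choice of
taps, and so does {\rm(R3)} when $s\ge2$.
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:codes} and
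Appendix~\ref{app:generic}.

A scalar channel satisfies (R1) and (R2) if it has at least two nonzero
taps, no zero on the unit circle, and no two zeros that are reflections of
each other in that circle. For example, take two adjacent nonzero taps of
unequal modulus. Then, at any signal-to-noise ratio and any rate in
$[C_1,C_0)$, no code lets the GLRT attain the reliability function.

\begin{theorem}[Retained fraction]\label{thm:half}
For both rules, every channel, and $0\le R<C_{\rm w}$,
\[
 \underline E(\mathrm{GLRT},Q_1,R)\ge\tfrac12\,
 \underline E(\mathrm{ML},Q_1,R).
\]
The ratio of the two exponents tends to one as $R\uparrow C_{\rm w}$.
\end{theorem}
\noindent\emph{Proof:} See Section~\ref{sec:sufficiency}.

\subsection{Proof roadmap}
Both negative results pass through the fit condition~\eqref{eq:fit}.
Section~\ref{sec:necessity} derives it for $Q_1$ by perturbing the spectra
of the transmitted and competing words in opposite directions.
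Section~\ref{sec:codes} derives it for an arbitrary code that attains
$E_{\rm sp}$, and Lemma~\ref{lem:failure} then gives a contradiction. The
positive results follow from a Gallager bound in which the maximization
over channel parameters is controlled by Lemma~\ref{lem:envelope}.

\section{General Tools for Error Exponents}\label{sec:tools}
\subsection{A lower bound on the ensemble error probability}
A \emph{joint spectrum} is a positive definite filter
$\bS=\bigl(\begin{smallmatrix}S_x&S_{yx}^*\\S_{yx}&S_y\end{smallmatrix}\bigr)$
with $\int\tr S_x=P$. It defines a law under which the pairs $(x_k,y_k)$
are independent and $\CN(0,\bS(\omega_k))$. Put
\[
 \ell_{D,\Lambda}(\bS)=\log\det\Lambda
 -\tr\Lambda\int(S_y-DS_{yx}^*-S_{yx}D^*+DS_xD^*),\qquad
 g(\bS)=\max_{D\in\cV,\Lambda\in\cK}\ell_{D,\Lambda}(\bS).
\]
The unique maximizer $(\widehat D,\widehat\Lambda)$ is given by the normal
equations
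\begin{equation}\label{eq:normal}
 \int(S_{yx}-\widehat DS_x)D^*=0\quad(D\in\cV),\qquad
 \widehat\Sigma=\int(S_y-\widehat DS_{yx}^*),\qquad
 \widehat\Lambda=\widehat\Sigma_\cK^{-1}.
\end{equation}
Thus $g(\bS)$ is a smooth function of finitely many Fourier coefficients of
$\bS$. Its derivative is that of $\ell_{\widehat D,\widehat\Lambda}$ with
the maximizer held fixed. The metric $g(x,y)$ is the same function of the
empirical correlations. Define the competitor cost and the divergence
\begin{align*}
 \mathsf j(\bS)&=t\log(P/t)-\int\log\det(S_x-S_{yx}^*S_y^{-1}S_{yx}),\\
 \mathsf d(\bS)&=\mathsf j(\bS)-\ell_{H,I}(\bS)-s-\int\log\det S_y .
\end{align*}

\begin{lemma}[Two-spectrum bound]\label{lem:two}
Let $h$ be $g$ or $\ell_{H,I}$. If the joint spectra $\bS,\bS'$ have the
same output spectrum and $h(\bS')>h(\bS)$, then the decoder with metric $h$
satisfies, on $Q_1$,
\[
 \limsup_n-\tfrac1n\log\overline P_e
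 \le\mathsf d(\bS)+[\mathsf j(\bS')-R]^+ .
\]
\end{lemma}
\noindent\emph{Proof idea.} Make the transmitted pair typical for $\bS$ and
one competitor typical for $\bS'$. Appendix~\ref{app:two} gives the two
changes of measure.

\subsection{Change of channel for a fixed code}
A word $x$ has the matrix-valued spectral measure
$\mu_x=n^{-1}\sum_kx_kx_k^*\delta_{\omega_k}$. Given a positive
semidefinite matrix measure $\mu$, put
$\ip F{F'}_\mu=\Re\tr\int F\,d\mu\,F'^*$, with seminorm $\norm\cdot_\mu$.
If $\mu_x\to\mu$ weakly, then $\ip{Fx}{F'x}_n\to\ip F{F'}_\mu$. We identify
a spectrum with the measure of which it is the density relative to
$d\omega/2\pi$.

A \emph{test channel} $(F,K')$, with filters $F$ and $K'\succ0$, has output
$Fx+K'^{1/2}N$. Its divergence rate from the true channel is
\begin{equation}\label{eq:div}
 d(F,K')=\int(\tr K'-s-\log\det K')+\norm{F-H}_\mu^2 .
\end{equation}

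\begin{lemma}[Change of channel]\label{lem:change}
Let $\cM_n$ be message sets with $\log|\cM_n|\ge nR-o(n)$, whose codewords
satisfy $\mu_x\to\mu$ uniformly. Suppose a decoder has error probability at
most $e^{-nE+o(n)}$ on the true channel for every message in $\cM_n$. If
$d(F,K')<E$, then its error probability on the test channel tends to zero,
uniformly on $\cM_n$. For a uniform message in $\cM_n$, the test channel
then satisfies $\liminf n^{-1}I(X;Y)\ge R$.
\end{lemma}
\begin{proof}
On the test channel the normalized log-likelihood ratio is
\[
 \norm{(F-H)x+K'^{1/2}N}_n^2-\norm N_n^2
 -\tfrac1n\textstyle\sum_k\log\det K'(\omega_k).
\]
Its mean tends to $d=d(F,K')$ and its variance is $O(1/n)$, uniformly on
$\cM_n$. For $0<\epsilon<E-d$, the error probability is therefore at most
$o(1)+e^{n(d+\epsilon)}e^{-nE+o(n)}\to0$. Fano's inequality gives the last
assertion.
\end{proof}

\subsection{Integrating the generalized likelihood}
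\begin{lemma}[Envelope integral]\label{lem:envelope}
Let $\Omega\succeq0$ be a filter, and let $\lambda>0$, $c_1\ge1$ and $c_2$
be constants. Put
$\psi(\Lambda)=\lambda\log\det\Lambda-\int\log\det(\Omega+\lambda\Lambda)$.
Uniformly in $x$,
\[
 \int_{\norm y_n^2\le c_1}
 \exp\bigl\{n\bigl[\lambda\min\{g(x,y),c_2\}-\ip{\Omega y}y_n\bigr]\bigr\}\,dy
 \le\exp\Bigl\{n\sup_{\Lambda\in\cK}\psi(\Lambda)+o(n)\Bigr\}.
\]
If $\Lambda_0\in\cK$ satisfies
$\bigl(\int(\Omega+\lambda\Lambda_0)^{-1}\bigr)_\cK=\Lambda_0^{-1}$, then
the supremum is $\psi(\Lambda_0)$.
\end{lemma}
\noindent\emph{Proof idea.} For fixed $\Lambda$ the integral is Gaussian,
and fitting the taps changes its quadratic form by a bounded rank. The
function $\psi$ is concave along geodesics of the positive definite cone.
Appendix~\ref{app:envelope} gives the details.

\section{The Tilted Channel and the Fit Condition}\label{sec:tilt}
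Throughout this section $\rho>0$ and $HB\not\equiv0$.

\subsection{Identities for the tilted channel}
Put $\Gamma=BH^*S^{-1}$. At each frequency, a singular value decomposition
of $H$ diagonalizes all the matrices in~\eqref{eq:tilt}. The following are
then scalar identities:
\begin{gather}
 HS_x=(I+\rho S^{-1})HB,\qquad AS_x=HB,\qquad AS_xA^*+K=S,\label{eq:id1}\\
 (1+\rho)K^{-1}=I+\rho S^{-1},\qquad
 K+(A-H)S_x(A-H)^*=I+\rho(I-S^{-1}),\label{eq:id2}\\
 S_x-\Gamma HB=(1+\rho)B(I+BH^*H)^{-1},\qquad
 (I-\Gamma A)BH^*=\Gamma K.\label{eq:id3}
\end{gather}
The matrix $I-\Gamma A$ has inverse $I+BH^*H/(1+\rho)$. Thus the tilted
cross-spectrum is $HB$, and $\Gamma$ is the Wiener filter from output to
input.

By~\eqref{eq:id2}, the integral in the definition of $E_0$ is $d(A,K)$ for
$\mu=S_x$, so $E_0(\rho)\ge\rho C_\rho$. Also $K\succeq I$,
$C_\rho\le\int\tr(S-I)/(1+\rho)$, and
\begin{equation}\label{eq:received}
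 S-I+\rho(I-S^{-1})=HS_xH^* .
\end{equation}
In either code class the integrated trace of the right side is at most
$P\max_\omega\norm{H}_{\rm op}^2$. Hence $E_0$ is bounded and tends to zero
as $\rho\to0$. It follows that $0<E_{\rm sp}(R)<\infty$ for $0<R<C_0$.

\subsection{The fit condition}
A fitted model $(\widehat D,\widehat\Lambda)$ correlates the output with
$\widehat\Lambda\widehat Dx$, whereas ML correlates it with $Hx$. The next
lemma describes when the two filters are proportional.

\begin{lemma}[Fit condition]\label{lem:fit}
Suppose $a>0$, $\widehat\Sigma\succ0$ and $W=a\widehat\Sigma_\cK$ satisfy
\begin{equation}\label{eq:prefit}
 \int(HB-WHS_x)D^*=0\quad(D\in\cV),\qquad
 \widehat\Sigma=\overline S-W(\overline S-I).
\end{equation}
Then $W^{-1}=I+\rho\kappa\overline S_\cK^{-1}$ for some $\kappa>0$, and
\begin{equation}\label{eq:fit}
 \int\bigl(S^{-1}-\kappa\overline S_\cK^{-1}\bigr)HBD^*=0
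 \qquad\text{for every }D\in\cV .
\end{equation}
\end{lemma}
\begin{proof}
The second equation gives $W/a=\overline S_\cK-W(\overline S_\cK-I)$; for
the scaled rule, take its trace. Solving gives the formula for $W^{-1}$,
with $\rho\kappa=1/a-1$. Multiply the first equation by $W^{-1}$ and
use~\eqref{eq:id1} to obtain~\eqref{eq:fit}. The choice $D=H$ gives
\begin{equation}\label{eq:fitH}
 \int(I-S^{-1})=\kappa\overline S_\cK^{-1}(\overline S-I).
\end{equation}
Taking traces shows that $\kappa>0$.
\end{proof}

\subsection{Failure of the fit condition}
\begin{lemma}[Failure for both code classes]\label{lem:failure}
Let $b$ be given by~\eqref{eq:b}, and assume {\rm(R1)} and {\rm(R2)}.
\begin{enumerate}
\item[(a)] If $\overline S_\cK HB$ is a constant scalar multiple of $HB$,
then no $\kappa>0$ satisfies~\eqref{eq:fit}. This covers the scaled rule
and the case $s=1$.
\item[(b)] For the full rule under {\rm(R3)}, the pairs $(P,C_\rho)$ for
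which some $\kappa>0$ satisfies~\eqref{eq:fit} form a null set.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\sigma(z)=1+zb(z)$, so that $S=\sigma(G)$ and $HB=b(G)H$. In both
classes $\sigma$ is continuous, nondecreasing and unbounded, and it is
strictly increasing where $b>0$. For the white class this follows
from $\sigma-1+\rho(1-1/\sigma)=Pz/t$. Condition~\eqref{eq:fit} reads
\[
 \int v(G)HD^*=0\quad(D\in\cV),\qquad
 v(z)=\bigl(\kappa'-1/\sigma(z)\bigr)b(z),
\]
for some $\kappa'>0$. Let $z_0$ solve $\sigma(z_0)=1/\kappa'$ if
$\kappa'<1$, and let $z_0=0$ otherwise. Then $v(z)(z-z_0)\ge0$ for all
$z\ge0$, with strict inequality if $b(z)>0$ and $z\ne z_0$.

Take $D=H-2z_0D_1$, with $D_1$ from (R1), and take the real part of the
trace. With $Z=H^*H$ if $s\ge t$ and $Z=G$ if $s<t$, we obtain
\[
 \int\tr\bigl[v(Z)(Z-z_0I)\bigr]=0 .
\]
The integrand is continuous and nonnegative. Hence every eigenvalue $z$ of
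every $Z(\omega)$ with $b(z)>0$ equals $z_0$. But the largest eigenvalue is
continuous and nonconstant, and $b$ is positive near its maximum. This is a
contradiction.

(b) The trace of~\eqref{eq:fitH} determines $\kappa$ continuously, so
\eqref{eq:fit} holds on a closed set of parameters $(\rho,P)$. Its image
under $(\rho,P)\mapsto(P,C_\rho)$ is $\sigma$-compact. By Fubini's theorem,
it suffices to show that the image has countable sections in one of the two
directions.

\emph{White class.} Fix $P$. Equation~\eqref{eq:fitH} says that
$I-\overline S^{-1}$ and $\overline{S^{-1}}-\overline S^{-1}$ are linearly
dependent. By~\eqref{eq:received}, $S$ is analytic in $\rho>0$ and
$S-I=qG+O(\rho^{-2})$ as $\rho\to\infty$, where $q=P/(t\rho)$. The two
matrices are therefore
\[
 q\overline G+O(\rho^{-2})\qquad\text{and}\qquad
 q^2\bigl(\overline{G^2}-\overline G^{\,2}\bigr)+O(\rho^{-3}).
\]
By (R3) they are independent for large $\rho$. Their Gram determinant is
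analytic in $\rho$, so it has countably many zeros.

\emph{Power class.} Put $T=(\nu G-I)^+$ and $u=1+\rho$. Then $S=I+uT$ and
$C_\rho=\int\log\det(I+T)$. Fix the rate, which fixes $\nu$ and $T$. The
power is then a function of $u$, so it suffices to show that
\eqref{eq:fit} holds for at most countably many $u$. If $\overline T$ has
rank one, part (a) applies, because the range of $HB$ lies in that of
$\overline T$. Suppose that its rank is at least two.
Equation~\eqref{eq:fitH} says that
\[
 (I+u\overline T)\int T(I+uT)^{-1}\quad\text{is a multiple of }\overline T .
\]
If this holds for uncountably many $u$, then by analyticity it holds for
all $u\ge0$. Its Taylor coefficients at $u=0$ show that
$\overline{T^{k+1}}-\overline T\;\overline{T^k}$ is a multiple of
$\overline T$ for every $k\ge1$. Let $\tau$ be the maximum eigenvalue of
$T$ over all frequencies, with unit eigenvector $e$. By (R3), as
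$k\to\infty$,
\[
 \overline{T^k}/\tr\overline{T^k}\to ee^*,\qquad
 \overline{T^{k+1}}/\tr\overline{T^k}\to\tau ee^* .
\]
So $(\tau I-\overline T)ee^*$ is a multiple of $\overline T$. This matrix
has rank exactly one, because $\overline T\prec\tau I$. That contradicts
the rank of $\overline T$.
\end{proof}

\section{Proof of the Spherical-Ensemble Theorems}\label{sec:sphere}
In this section $b\equiv\beta$ is the positive constant for which
$\int\tr S_x=P$. It depends continuously on $\rho$. Let $\bS_\rho$ be the
joint spectrum with entries $S_x$, $S_{yx}=\beta H$ and $S_y=S=I+\beta G$.
It is positive definite by~\eqref{eq:id3}. Put
\[
 p=(1+\rho)\beta,\qquad \delta=\frac Pp-t-t\log\frac P{tp},\qquad
 E_1(\rho)=\rho\int\log\det S-(1+\rho)\delta .
\]
Identities~\eqref{eq:id2} and~\eqref{eq:id3} give
\[
 \mathsf j(\bS_\rho)=t\log\frac P{tp}+\int\log\det S,\qquad
 \mathsf d(\bS_\rho)=t\log\frac P{tp}+\rho\int\tr(I-S^{-1}).
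\]
The power equation is $P/\beta=t(1+\rho)-\rho\int\tr(I-S^{-1})$. Hence
$E_1(\rho)=\mathsf d(\bS_\rho)+\rho\,\mathsf j(\bS_\rho)$.

We have $\mathsf j(\bS_0)=C_{\rm w}$. For $\rho>0$ we have
$\beta<P/t\le p$, so $\mathsf j(\bS_\rho)<C_{\rm w}$. Given $R<C_{\rm w}$,
take $\rho=1$ if $\mathsf j(\bS_1)\ge R$. Otherwise take $\rho\in(0,1)$
with $\mathsf j(\bS_\rho)=R$. We keep this $\rho$ for the rest of the
section. It tends to zero as $R\uparrow C_{\rm w}$.

\subsection{The matched exponent}
\begin{lemma}[Matched exponent]\label{lem:ml}
Let
$\Phi(y)=\exp\{n[\delta-\int\log\det S-\ip{S^{-1}y}y_n/(1+\rho)]\}$.
For $X\sim Q_1$, uniformly in $y$,
\begin{equation}\label{eq:kernel}
 \EE\,e^{n\ell_{H,I}(X,y)/(1+\rho)}\le e^{o(n)}\Phi(y),\qquad
 \int\Phi(y)^{1+\rho}\,dy=e^{-nE_1(\rho)+o(n)} .
\end{equation}
Moreover,
\begin{equation}\label{eq:mlexp}
 \underline E(\mathrm{ML},Q_1,R)=E_1(\rho)-\rho R
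 =\mathsf d(\bS_\rho)+[\mathsf j(\bS_\rho)-R]^+ .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Theta$ be uniform on the unit Frobenius sphere. Since $\Theta$ and
$-\Theta$ have the same law, the expectation for a word $r\Theta$ is
\[
 e^{-\norm y_F^2/(1+\rho)}\,
 \EE\Bigl[\cosh\Bigl(\frac{2r\Re\tr(y^*H\Theta)}{1+\rho}\Bigr)
 e^{-r^2\norm{H\Theta}_F^2/(1+\rho)}\Bigr].
\]
For $nP\le r^2\le nP+1$, this is at least a fixed positive constant times
its value at $r^2=nP$. A word with i.i.d.\ $\CN(0,p)$ entries has energy in
this interval with probability $e^{-n\delta+o(n)}$, by the gamma density.
The spherical expectation is thus at most $e^{n\delta+o(n)}$ times the
Gaussian one, which equals
$\exp\{-n\ip{S^{-1}y}y_n/(1+\rho)\}/\prod_k\det S(\omega_k)$. This proves
the first part of~\eqref{eq:kernel}. The second is a Gaussian integral.

Gallager's bound~\cite[Thm.~5.6.1]{gallager},
\[
 \overline P_e\le M^\rho\int
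 \bigl(\EE\,e^{n\ell_{H,I}(X,y)/(1+\rho)}\bigr)^{1+\rho}dy
 \qquad(0\le\rho\le1),
\]
shows that the ML exponent is at least $E_1(\rho)-\rho R$. The two
expressions in~\eqref{eq:mlexp} agree by the choice of $\rho$. For the
reverse inequality, apply Lemma~\ref{lem:two} with $\bS=\bS_\rho$, obtain
$\bS'$ by adding $\epsilon H$ to the cross-spectrum, and let
$\epsilon\downarrow0$.
\end{proof}

\subsection{Necessity of the all-pass condition}\label{sec:necessity}
Assume~\eqref{eq:equality}. Perturb $\bS_\rho$ in a direction $\Delta$ with
entries $\Delta_x=\Delta_x^*$ and $\Delta_{yx}$, where $\int\tr\Delta_x=0$
and the output spectrum is fixed. A dot denotes the derivative at
$\bS_\rho$ in this direction. Then
\[
 \dot\ell_{H,I}=\int\Re\tr\bigl(2H^*\Delta_{yx}-H^*H\Delta_x\bigr),\qquad
 \dot g=\int\Re\tr\bigl(2\widehat D^*\widehat\Lambda\Delta_{yx}
        -\widehat D^*\widehat\Lambda\widehat D\Delta_x\bigr).
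\]
By~\eqref{eq:id3}, the conditional spectrum $S_x-\Gamma HB$ has inverse
$(\beta^{-1}I+H^*H)/(1+\rho)$. The product of this inverse with $\Gamma$ is
$H^*/(1+\rho)$. Therefore
\[
 \dot{\mathsf j}=\dot\ell_{H,I}/(1+\rho),\qquad
 \dot{\mathsf d}=-\rho\,\dot{\mathsf j}.
\]
Suppose that the linear functionals $\dot g$ and $\dot\ell_{H,I}$ are
independent. Then some direction has $\dot{\mathsf j}<0<\dot g$. Apply
Lemma~\ref{lem:two} to $\bS=\bS_\rho-\epsilon\Delta$ and
$\bS'=\bS_\rho+\epsilon\Delta$. For small $\epsilon>0$ we have
$g(\bS')>g(\bS)$, $\mathsf d(\bS)<\mathsf d(\bS_\rho)$ and
$\mathsf j(\bS')<\mathsf j(\bS_\rho)$. The GLRT exponent is then strictly
below~\eqref{eq:mlexp}, a contradiction.

Hence $\dot g=a\dot\ell_{H,I}$ for a real $a$. Since the directions are
arbitrary filters subject to one trace constraint, there is a constant
$c_0$ with
\[
 \widehat\Lambda\widehat D=aH,\qquad
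 aH^*H-\widehat D^*\widehat\Lambda\widehat D=c_0I .
\]
The normal equation~\eqref{eq:normal} with $D=H$ shows that
$\widehat D\ne0$. With $D=\widehat\Lambda\widehat D$ it gives
$a\beta\tr\overline G=\int\tr\widehat\Lambda\widehat DS_x\widehat D^*>0$.
So $a>0$, and $\widehat D=WH$ with $W=a\widehat\Sigma_\cK$. The normal
equations are now~\eqref{eq:prefit}. Lemma~\ref{lem:fit} gives
$I-W=\rho\kappa Z^{-1}$, where $Z=\overline S_\cK+\rho\kappa I$. The second
identity above is $aH^*(I-W)H=c_0I$. Thus
\begin{equation}\label{eq:second}
 H(\omega)^*Z^{-1}H(\omega)=c'I_t\quad\text{for all }\omega,
\end{equation}
with a constant $c'>0$. For the scaled rule $Z$ is scalar, so the channel
is all-pass.

For the full rule, put $U=(c'Z)^{-1/2}H$, $\Upsilon=\int UU^*$ and
$\mathsf M=I+\beta c'Z$. Then $U^*U=I_t$ and
$I+\beta H^*H=U^*\mathsf MU$. Also
$\Upsilon=(\beta c'Z)^{-1}(\overline S-I)$ is a function of $\overline S$
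with trace $t$. Since $I-S^{-1}=\beta H(I+\beta H^*H)^{-1}H^*$,
equation~\eqref{eq:fitH} becomes
\[
 \int U(U^*\mathsf MU)^{-1}U^*=\kappa\overline S^{-1}\Upsilon .
\]
Take its trace against $\mathsf M$ and against $\mathsf M^2$, and use
$U^*\mathsf M^2U\succeq(U^*\mathsf MU)^2$. This gives
\[
 \kappa\tr(\Upsilon\mathsf M\overline S^{-1})=t,\qquad
 \kappa\tr(\Upsilon\mathsf M^2\overline S^{-1})\ge\tr(\Upsilon\mathsf M).
\]
Let $\sigma$ be a random eigenvalue of $\overline S$, chosen with the
weights $\Upsilon/t$, and let $m(\sigma)$ be the corresponding eigenvalue
of $\mathsf M$. The two relations say that $m(\sigma)$ and
$\kappa m(\sigma)/\sigma$ have nonnegative covariance. But $m$ is affine
with positive slope and positive intercept. So the first function is
strictly increasing and the second is strictly decreasing. Hence $\sigma$
is almost surely constant.

This means that all nonzero eigenvalues of $\overline G$ are equal, so the
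channel is balanced. Each $H(\omega)$ has its range inside that of
$\overline G$, where $Z$ is scalar. Equation~\eqref{eq:second} now shows
that the channel is all-pass.

\subsection{Sufficiency and the retained fraction}\label{sec:sufficiency}
Fix $D_0\in\cV$, $\Lambda_0\in\cK$, $\lambda>0$ and $0<r\le1$. Write
$\ell_0=\ell_{D_0,\Lambda_0}$ and $c_2=\log\det\Lambda_0$, so that
$\ell_0\le\min\{g,c_2\}$. An error requires a competitor with
$\min\{g(X',Y),c_2\}\ge\ell_0(X,Y)$. Put
$\Psi(y)=\EE\exp\{n\lambda\min\{g(X',y),c_2\}\}$. The union bound, Markov's
inequality and $\min\{1,z\}\le z^r$ give
\begin{equation}\label{eq:gallager}
 \overline P_e\le\PP\{\norm Y_n^2>c_1\}
 +M^r\int_{\norm y_n^2\le c_1}
 \EE\bigl[e^{n(\ell_{H,I}-r\lambda\ell_0)(X,y)}\bigr]\Psi(y)^r\,dy .
\end{equation}
The first term has an arbitrarily large exponent when $c_1$ is large. All
integrals in $y$ below are over $\norm y_n^2\le c_1$.

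\begin{proof}[Proof of Theorem~\ref{thm:half}]
Take $D_0=H$, $\Lambda_0=I$, $\lambda=1$ and $r=\rho/(1+\rho)$.
By~\eqref{eq:kernel} and H\"older's inequality, the integral
in~\eqref{eq:gallager} is at most
\[
 e^{o(n)}\Bigl(\int\Phi^{1+\rho}dy\Bigr)^{1/(1+\rho)}
 \Bigl(\int\Psi\,dy\Bigr)^{\rho/(1+\rho)} .
\]
Lemma~\ref{lem:envelope} with $\Omega=0$ has $\psi\equiv0$, so the last
factor is at most $e^{o(n)}$. The GLRT exponent is therefore at least
$[E_1(\rho)-\rho R]/(1+\rho)$. Now use~\eqref{eq:mlexp}, the bound
$\rho\le1$, and the limit $\rho\to0$ as $R\uparrow C_{\rm w}$.
\end{proof}

An exponent of this form also appears, for a different decoder, in
Hayashi's universal coding theorem~\cite{hayashi}.

\begin{proof}[Completion of the proof of Theorem~\ref{thm:sphere}]
Let $H^*H=cI$, and for the full rule let the channel be balanced. Then
$G/c$ is a projector of rank $t$. Put
$k=(1+\rho)(1+\beta c)/(1+\rho+\beta c)>1$. From~\eqref{eq:tilt},
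\[
 K=I+(k-1)\frac Gc,\qquad A=\frac{k}{1+\rho}H\in\cV,\qquad
 \frac P{tp}=\frac1k,\qquad \delta=t\Bigl(\log k+\frac1k-1\Bigr).
\]
The hypotheses give $\overline K_\cK H=\sigma_0H$ for a scalar
$\sigma_0\in[1,k]$. Choose
\[
 D_0=A,\qquad\Lambda_0=\overline K_\cK^{-1},\qquad
 \lambda=\sigma_0/k,\qquad r=\rho .
\]
Then $\lambda\Lambda_0H=H/k$. On the sphere $\norm{Hx}_n^2=cP$, so
expanding the squares gives $\lambda\ell_0=\ell_{H,I}/(1+\rho)+\eta(y)$,
where
\[
 \eta(y)=\frac{\norm y_n^2}{1+\rho}-\lambda\ip{\Lambda_0y}y_n
 +\lambda\log\det\Lambda_0+t\Bigl(1-\frac1k\Bigr).
\]
By~\eqref{eq:kernel} and H\"older's inequality, the integral
in~\eqref{eq:gallager} is at most
\begin{equation}\label{eq:holder}
 e^{o(n)}\int\Phi\,e^{-n\rho\eta}\Psi^\rho\,dy
 \le e^{o(n)}\Bigl(\int\Phi^{1+\rho}dy\Bigr)^{1-\rho}
 \Bigl(\int\Phi^\rho e^{-n\eta}\Psi\,dy\Bigr)^{\rho}.
\end{equation}
By~\eqref{eq:id2}, the quadratic form in $\Phi^\rho e^{-n\eta}$ has the
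filter $\Omega=K^{-1}-\lambda\Lambda_0$. It vanishes on the range of
$H(\omega)$. On the orthogonal complement it equals
$I-\lambda\Lambda_0\succeq0$. Moreover
$(\Omega+\lambda\Lambda_0)^{-1}=K$, so both parts of
Lemma~\ref{lem:envelope} apply, with
$\psi(\Lambda_0)=\lambda\log\det\Lambda_0+t\log k$. The normalized
logarithm of the last integral in~\eqref{eq:holder} is thus at most
\[
 \rho\delta-\rho\int\log\det S-t\Bigl(1-\frac1k\Bigr)+t\log k+o(1)
 =-E_1(\rho)+o(1).
\]
So the GLRT exponent is at least $E_1(\rho)-\rho R$, which is the ML
exponent. Optimality of ML gives~\eqref{eq:equality}.
\end{proof}

\section{Proof of the Converse for Arbitrary Codes}\label{sec:codes}
Fix a code class, a channel satisfying (R1), and $0<R<C_0$. Put
$E=E_{\rm sp}(R)$, and suppose that $E^*_{\rm GLRT}(R)\ge E$. We show that
\eqref{eq:fit} holds for some $\rho>0$ with $C_\rho=R$.
Lemma~\ref{lem:failure} then proves parts (a) and (b) of
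Theorem~\ref{thm:codes}.

\subsection{Selection of a subcode and a tilt}
A diagonal argument gives codes in the class, along a subsequence of
blocklengths, with rate at least $R-o(1)$ and GLRT error probability at
most $e^{-nE+o(n)}$. Keep the better half of the messages. Their spectral
measures have total trace at most $P$, so they lie in a weakly compact
metrizable set. Partition this set into at most $n$ cells of vanishing
diameter, keep the most populated cell, and pass to a subsequence. We
obtain sets $\cM_n$ and a limit $\mu$ satisfying the hypotheses of
Lemma~\ref{lem:change}. The decoder still searches the whole codebook.

For $r>0$, let $(A,K,S,S_x)$ be given by~\eqref{eq:tilt} and~\eqref{eq:b}
with parameter $r$. Put $d_r=d(A,K)$ and
\[
 j_r=\int\bigl[\tr(S^{-1}K)-s-\log\det(S^{-1}K)\bigr]
     +\norm{S^{-1/2}A}_\mu^2 .
\]
This is the divergence rate of the tilted output, given a codeword, from
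the centered Gaussian law with spectrum $S$. It bounds the mutual
information rate from above. By Lemma~\ref{lem:change},
\begin{equation}\label{eq:implication}
 d_r<E\quad\Longrightarrow\quad j_r\ge R .
\end{equation}

In $d_r+rj_r$, the terms involving $\mu$ add up to
$r\norm{(S+rI)^{-1/2}H}_\mu^2$. If $\mu=S_x$, then $j_r=C_r$ and
$d_r+rj_r=E_0(r)$. This is the situation in the white class, where we put
$\chi=I$. In the power class put $\chi=\min\{I,\nu H^*H\}$. Then
$H^*(S+rI)^{-1}H=\chi/((1+r)\nu)$ and $\chi S_x=S_x$, so
\begin{equation}\label{eq:slack}
 d_r+rj_r=E_0(r)-\frac{r}{(1+r)\nu}\Bigl(P-\tr\int\chi\,d\mu\Bigr).
\end{equation}
In both classes, therefore, $d_r+rj_r\le E_0(r)$.

Both $d_r$ and $j_r$ are nonnegative and continuous in $r$. The last bound
gives $d_r\to0$ as $r\to0$ and $j_r\to0$ as $r\to\infty$.
By~\eqref{eq:implication}, there is a smallest $\rho>0$ with $d_\rho=E$,
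and it satisfies $j_\rho\ge R$. Then
\[
 E+\rho R\le d_\rho+\rho j_\rho\le E_0(\rho)\le E+\rho R .
\]
Hence
\begin{equation}\label{eq:tight}
 d_\rho=E,\qquad j_\rho=R,\qquad \tr\int\chi\,d\mu=P .
\end{equation}
From now on all tilted quantities use this $\rho$.

Since $0\preceq\chi\preceq I$ and $\mu$ has total trace at most $P$, the
last equality gives $\norm{x-\chi x}_n\to0$ uniformly on $\cM_n$. Moreover
$\chi=F_0A$ for a filter $F_0$. In the power class take
$F_0=(1+\rho)\nu H^*S^{-1}$. In the white class take $F_0=(A^*A)^{-1}A^*$,
which exists because (R1) makes every $H(\omega)$ injective. In particular
$\norm H_\mu>0$.

By one more partition argument, we may also assume that
$\widehat\Sigma(x,Ax)$ converges uniformly on $\cM_n$ to a matrix
$\Sigma_1\succeq0$. This changes neither $\mu$ nor $\rho$.

\subsection{The posterior mean is linear}
Let $X$ be the codeword of a uniform message in $\cM_n$, and put
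$Y_\gamma=\sqrt\gamma\,AX+K^{1/2}N$.

\begin{lemma}[Structure of an optimal code]\label{lem:linear}
We have $\mu=S_x$ and $R=C_\rho$. There is a sequence $\gamma_n\to1$ such
that $Y=Y_{\gamma_n}$ satisfies $\EE[X\mid Y]\approx\Gamma Y$.
\end{lemma}
\begin{proof}
Put $\xi=K^{-1/2}AX$ and $I_n(\gamma)=n^{-1}I(X;Y_\gamma)$. The derivative
of $d(\sqrt\gamma A,K)$ at $\gamma=1$ is
\[
 \ip{A-H}A_\mu=-\rho\norm{S^{1/2}(S+\rho I)^{-1}H}_\mu^2<0 .
\]
By~\eqref{eq:tight} and Lemma~\ref{lem:change}, $\liminf I_n(\gamma)\ge R$
for all $\gamma$ slightly larger than one. By~\eqref{eq:immse} the
functions $I_n$ are uniformly Lipschitz. Hence $\liminf I_n(1)\ge R$.

Put $T=K^{-1}S-I\succeq0$, and consider the linear estimate
$\widetilde\xi_\gamma=\sqrt\gamma\,T(I+\gamma T)^{-1}K^{-1/2}Y_\gamma$. Its
error is
\[
 \EE\lVert\xi-\widetilde\xi_\gamma\rVert_n^2
 =\EE\norm{(I+\gamma T)^{-1}\xi}_n^2
 +\frac1n\sum_k\tr\bigl[\gamma T^2(I+\gamma T)^{-2}\bigr](\omega_k).
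\]
The integral of this expression over $0\le\gamma\le1$ converges to
\[
 \norm{S^{-1/2}A}_\mu^2+\int\bigl[\log\det(I+T)-\tr T(I+T)^{-1}\bigr]
 =j_\rho=R .
\]
By~\eqref{eq:immse}, the corresponding integral for the conditional mean is
$I_n(1)$. Subtract the two and use the orthogonality principle:
\[
 \int_0^1\EE\lVert\EE[\xi\mid Y_\gamma]-\widetilde\xi_\gamma\rVert_n^2
 \,d\gamma\longrightarrow0 .
\]
So there are $\gamma_n\to1$ at which the integrand tends to zero. With
$Y=Y_{\gamma_n}$ we have $Y\approx Y_1$ and
\begin{equation}\label{eq:AX}
 \EE[AX\mid Y]\approx(I-KS^{-1})Y .
\end{equation}

The error of a conditional mean is orthogonal to $FY$ for every filter $F$.
By~\eqref{eq:AX} this error is asymptotically
$KS^{-1}AX-(I-KS^{-1})K^{1/2}N$. Its limiting cross-spectrum with $Y$ must
therefore vanish:
\[
 KS^{-1}A\mu A^*=(I-KS^{-1})K,\qquad\text{that is,}\qquad
 A\mu A^*=S-K=AS_xA^* .
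\]
Multiply by $F_0$ on the left and $F_0^*$ on the right. Since
$X\approx\chi X$ and $\chi S_x=S_x$, this gives $\mu=S_x$. Hence
$R=j_\rho=C_\rho$. Finally,
\[
 \EE[X\mid Y]\approx F_0(S-K)S^{-1}Y=\chi S_xA^*S^{-1}Y=\Gamma Y .\qedhere
\]
\end{proof}

Define $\widetilde X=X-BH^*K^{-1/2}N$. By~\eqref{eq:id3},
$(I-\Gamma A)\widetilde X=X-\Gamma Y_1$. The lemma therefore gives
\begin{equation}\label{eq:innovation}
 \EE[\widetilde X\mid Y]\approx0 .
\end{equation}
Thus $\widetilde X$ is linear in the input and the noise, and it is
asymptotically orthogonal to every function of $Y$ of bounded mean power.

\subsection{Perturbation of the tilted channel}
Put $f(x)=(Ax)\Pi_x$, $\widehat\Sigma=\overline K+\Sigma_1\succ0$ and
$\widehat\Lambda=\widehat\Sigma_\cK^{-1}$. The projector $\Pi_X$ is
independent of $N$ and has rank $o(n)$, so $(K^{1/2}N)\Pi_X\approx0$. Hence
\begin{equation}\label{eq:limits}
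 Y\Pi_X\approx f(X),\qquad
 \widehat\Sigma(X,Y)\to\widehat\Sigma\quad\text{in probability}.
\end{equation}
Let $\mathcal W$ be the space of filters $D+ZA$, with $D\in\cV$ and $Z$ a
constant $s\times s$ matrix. We have $(Dx)\Pi_x=Dx$ and
$n^{-1}(Ax)\Pi_x(Ax)^*\to\overline S-\overline K-\Sigma_1$. So, uniformly
on $\cM_n$,
\begin{equation}\label{eq:functional}
 \ip{(D+ZA)x}{f(x)}_n\longrightarrow
 \ip DA_\mu+\Re\tr Z(\overline S-\widehat\Sigma).
\end{equation}
In particular,
$\mathcal L(\Delta)=\lim\ip{\widehat\Lambda\Delta x}{f(x)}_n$ defines a
real linear functional on $\mathcal W$.

\begin{lemma}[First-order optimality]\label{lem:first}
If $\Delta\in\mathcal W$ and $\ip\Delta H_\mu>0$, then
$\mathcal L(\Delta)\ge0$.
\end{lemma}
\begin{proof}
Put $V=\Delta\widetilde X$ and $Y^\epsilon=Y_1+\epsilon V$. For small
$\epsilon$, this is the output of the test channel with response
$A+\epsilon\Delta$ and noise spectrum
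$K-\epsilon(\Delta BH^*+HB\Delta^*)+O(\epsilon^2)$. By~\eqref{eq:div} and
$(A-H)S_x=-\rho S^{-1}HB$, the derivative of its divergence at
$\epsilon=0$ is
\[
 -2\Re\tr\int\Delta BH^*\bigl(I-K^{-1}+\rho S^{-1}\bigr)
 =-\frac{2\rho}{1+\rho}\ip\Delta H_\mu<0 .
\]
Here we used~\eqref{eq:id1} and~\eqref{eq:id2}. For every small fixed
$\epsilon>0$ the divergence is thus below $E$. By Lemma~\ref{lem:change},
the GLRT decodes $Y^\epsilon$ correctly with probability tending to one.

Draw $X'$ from the posterior law of $X$ given $Y$, conditionally
independently of $(X,N)$. It is a codeword, so
\begin{equation}\label{eq:wins}
 \PP\{g(X,Y^\epsilon)\ge g(X',Y^\epsilon)\}\to1 .
\end{equation}
The pair $(X',Y)$ has the law of $(X,Y)$, so~\eqref{eq:limits} also holds
for $X'$. In both cases we may replace $Y$ by $Y_1$. The norms of $Y_1$ and
$V$ are bounded by a constant with probability tending to one. A Taylor
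expansion of~\eqref{eq:residual} therefore gives, for $x\in\{X,X'\}$,
\[
 g(x,Y^\epsilon)=\varphi(\widehat\Sigma)
 -2\epsilon\ip{\widehat\Lambda V}{Y_1-f(x)}_n+O(\epsilon^2)+o_\PP(1).
\]
The constant in $O(\epsilon^2)$ is deterministic and independent of $n$,
and $o_\PP(1)$ tends to zero in probability. Subtracting,
\[
 g(X,Y^\epsilon)-g(X',Y^\epsilon)=2\epsilon\zeta_n+O(\epsilon^2)+o_\PP(1),
 \qquad\zeta_n=\ip{\widehat\Lambda V}{f(X)-f(X')}_n .
\]
The variable $\zeta_n$ does not depend on $\epsilon$. By~\eqref{eq:wins},
its negative part tends to zero in probability. It is bounded in $L^2$, so
$\liminf\EE\zeta_n\ge0$.

It remains to compute this mean. Since $N$ is independent of $X$,
$\EE\ip{\widehat\Lambda V}{f(X)}_n\to\mathcal L(\Delta)$. By conditional
independence and~\eqref{eq:innovation},
\[
 \EE\ip{\widehat\Lambda V}{f(X')}_n
 =\EE\ip{\widehat\Lambda\Delta\,\EE[\widetilde X\mid Y]}{f(X')}_n
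 \longrightarrow0 .
\]
Hence $\EE\zeta_n\to\mathcal L(\Delta)$.
\end{proof}

\subsection{Completion of the proof}
The functional $\ip\cdot H_\mu$ is nonzero on $\mathcal W$, because
$H\in\mathcal W$. By Lemma~\ref{lem:first}, $\mathcal L$ is nonnegative on
the open half-space that it defines. So $\mathcal L=a\ip\cdot H_\mu$ for
some $a\ge0$. Put $W=a\widehat\Sigma_\cK$, and apply this identity to
$\Delta=\widehat\Lambda^{-1}(D+ZA)$. By~\eqref{eq:functional},
\[
 \ip DA_\mu=\ip D{WH}_\mu,\qquad
 \Re\tr Z(\overline S-\widehat\Sigma)=\ip{ZA}{WH}_\mu
 =\Re\tr Z(\overline S-I)W
\]
for all $D\in\cV$ and all $Z$. Since $\ip HA_\mu=\tr(\overline S-I)>0$, the
first identity gives $a>0$. Replacing $D$ by its constant matrix multiples
turns it into the first equation of~\eqref{eq:prefit}. The second identity
is the adjoint of the second equation of~\eqref{eq:prefit}.
Lemma~\ref{lem:fit} now gives~\eqref{eq:fit}, and Lemma~\ref{lem:linear}
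gives $R=C_\rho$. By Lemma~\ref{lem:failure} this is impossible in case
(a), and possible only on a null set of pairs $(P,R)$ in case (b).
\hfill$\square$

\section{Discussion}\label{sec:discussion}
\subsection{Two sources of loss}
For the spherical ensemble, equality requires both the fit condition
and~\eqref{eq:second}. The second requirement arises because the empirical
input spectrum can fluctuate, and it can fail even when $L=0$. One might
hope to avoid the loss by fixing that spectrum, as constant composition
does for discrete channels. Theorem~\ref{thm:codes} shows that the first
requirement remains. The tilted response $A=S(S+\rho I)^{-1}H$ attenuates
weak frequencies more than strong ones, and the tilted noise is colored. A
least-squares fit with temporally white noise then assigns the wrong
relative weights to the frequencies.

\subsection{Larger models and related receivers}
Section~\ref{sec:codes} uses only two properties of the projector $\Pi_x$:
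its rank is uniformly $o(n)$, and it fixes $Dx$ for every $D\in\cV$.
Theorem~\ref{thm:codes} therefore also holds when the receiver adds any
$o(n)$ further regressors computed from the candidate word. This includes a
growing number of taps, nonlinear terms, and basis expansions for time
variation. It also covers linear convolution with all output samples
retained, because $L$ zero guard symbols make that channel cyclic.

The strict inequalities in Theorems~\ref{thm:sphere} and~\ref{thm:codes}
are unaffected by a uniform $o(1)$ change in $g$. They therefore cover order
selection up to order $L$ with a penalty of order $\log n$. The strict
inequality of Theorem~\ref{thm:sphere} also covers the Bayes receiver for
any fixed prior of full support on $\cV\times\cK$. Its normalized metric is
at most $g(x,y)$. Restricting the mixture to a neighborhood of
$(\widehat D,\widehat\Lambda)$ shows that the metric converges in
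probability to $g(\bS)$, which is all that Lemma~\ref{lem:two} needs. The
competitive minimax rule of Feder and Merhav~\cite{fm} is not covered,
since it weights the likelihoods by factors exponential in $n$.

\subsection{Limitations}
We prove that the gaps are positive but do not compute them. Below the
critical rate, $E_{\rm sp}$ need not be attainable by ML, so there
Theorem~\ref{thm:codes} does not separate the two decoders. We do not know
whether the null set in Theorem~\ref{thm:codes}(b) is empty for almost
every channel, or whether the fraction $1/2$ in Theorem~\ref{thm:half} can
be improved.

\appendices
\section{General Probability Estimates}
\subsection{The two-spectrum bound}\label{app:two}
\begin{proof}[Proof of Lemma~\ref{lem:two}]
Generate each codeword as $X=\sqrt P\,\Xi/\norm\Xi_n$, where $\Xi$ has
i.i.d.\ $\CN(0,P/t)$ entries and density $q$. Let $p_\bS$ be the density of
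the Gaussian law with spectrum $\bS$. If $(\Xi,Y)\sim p_\bS$, then the law
of large numbers gives $\norm\Xi_n^2\to P$, $h(X,Y)\to h(\bS)$, and
\[
 \frac1n\log\frac{p_\bS(\Xi\mid Y)}{q(\Xi)}\to\mathsf j(\bS),\qquad
 \frac1n\log\frac{p_\bS(\Xi,Y)}{q(\Xi)e^{n\ell_{H,I}(X,Y)}}\to\mathsf d(\bS),
\]
all in probability. The same holds for $\bS'$.

Fix $\epsilon>0$ and $h(\bS)<\tau<h(\bS')$. Call $y$ good if, with
$p_{\bS'}(\cdot\mid y)$-probability at least $1/2$, the metric exceeds
$\tau$ and the first ratio is at most $e^{n(\mathsf j(\bS')+\epsilon)}$.
Under the common output law, $Y$ is good with probability tending to one.
At a good output, a competitor drawn from $q$ exceeds $\tau$ with
probability at least $\pi_n=\frac12e^{-n(\mathsf j(\bS')+\epsilon)}$. One of
the $M-1$ independent competitors then does so with probability at least
$\frac12\min\{1,(M-1)\pi_n\}$.

Under $p_\bS$, with probability tending to one, the output is good,
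$h(X,Y)<\tau$, and the second ratio is at most
$e^{n(\mathsf d(\bS)+\epsilon)}$. For large $n$ this event has probability
at least $\frac12e^{-n(\mathsf d(\bS)+\epsilon)}$ under the true law.
Multiply the two bounds and let $\epsilon\downarrow0$.
\end{proof}

\subsection{The envelope integral}\label{app:envelope}
\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
Write $Z=\widehat\Sigma(x,y)$, so that $\tr Z\le c_1$. For $c_3\ge1$,
obtain $\Lambda$ by applying $z\mapsto\min\{1/z,c_3\}$ to $Z_\cK$. Either
$\Lambda$ attains $g(x,y)$, or it has an eigenvalue $c_3$. In the second
case
\[
 \log\det\Lambda-\tr\Lambda Z\ge\log c_3-(s-1)\log c_1-s\ge c_2
\]
if $c_3$ is large enough. Thus $\min\{g,c_2\}$ is at most the maximum of
$\log\det\Lambda-\tr\Lambda Z$ over the compact set of $\Lambda\in\cK$ with
$c_1^{-1}I\preceq\Lambda\preceq c_3I$. Replacing this set by a $1/n$-net of
polynomial size changes the maximum by $O(1/n)$. It therefore suffices to
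treat one $\Lambda$, uniformly.

Insert the factor $e^{c_1-\norm y_n^2}\ge1$ and integrate over all $y$. Up
to a constant, the result is $e^{n\lambda\log\det\Lambda}$ divided by the
determinant of the Hermitian form
\[
 n\ip{\Omega y}y_n+\tfrac1n\norm y_F^2+\lambda\tr\Lambda y(I-\Pi_x)y^* .
\]
This form has eigenvalues at least $1/n$. The form
$\lambda\tr\Lambda y\Pi_xy^*$ has rank at most $st(L+1)$ and norm at most
$\lambda c_3$. Adding it multiplies the determinant by at most
$(1+\lambda c_3n)^{st(L+1)}$. The sum has determinant at least
$\prod_k\det(\Omega(\omega_k)+\lambda\Lambda)$. The Riemann sums converge
uniformly on the compact set of $\Lambda$, which proves the bound.

Every $\Lambda\in\cK$ lies on a curve
$\Lambda(u)=\Lambda_0^{1/2}e^{uJ}\Lambda_0^{1/2}$ with $J$ Hermitian, and
with $J$ scalar for the scaled rule. Along this curve $\log\det\Lambda(u)$
is affine. Expand $\det(\Omega+\lambda\Lambda(u))$ in principal minors of
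$\Lambda_0^{-1/2}\Omega\Lambda_0^{-1/2}\succeq0$, using an eigenbasis of
$J$. This writes it as a nonnegative combination of exponentials in $u$, so
its logarithm is convex. Hence $\psi(\Lambda(u))$ is concave. Its
derivative at zero is
\[
 \lambda\tr J-\lambda\tr\Bigl[\Lambda_0^{1/2}J\Lambda_0^{1/2}
 \int(\Omega+\lambda\Lambda_0)^{-1}\Bigr],
\]
which vanishes under the stated condition.
\end{proof}

\section{Generic Channels}\label{app:generic}
Let $L\ge1$. Suppose $s\ge t$; the other case is symmetric. The real linear
map $D\mapsto H^*D+D^*H$ takes $\cV$ into the Hermitian $t\times t$
trigonometric polynomials of degree at most $L$. It is onto when $H$ is a
constant isometry. Some maximal minor is thus a nonzero real polynomial in
the taps. So the map is onto for almost every $H$, which gives (R1).

The function $H\mapsto\max_\omega\norm{H(\omega)}_{\rm op}$ is a norm on
$\cV$, so it is differentiable almost everywhere. At such a point, every
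maximizer $(\omega,e,v)$ of $\Re\,e^*H(\omega)v$ over frequencies and unit
vectors gives the same derivative $D\mapsto\Re\,e^*D(\omega)v$. Its values
on the first two taps determine $ev^*$ and $\omega$. This proves (R2) and
the first part of (R3).

The second part of (R3) fails only on a real algebraic set. For $s\ge2$
this set is proper. To see this, let the only nonzero column of $H$ be
$(1,2e^{-\mathrm i\omega},0,\ldots,0)^{\mathsf T}$. The nonzero blocks of
$\overline G$ and $\overline{G^2}-\overline G^{\,2}$ are then
$\operatorname{diag}(1,4)$ and $\operatorname{diag}(4,4)$.

For the scalar criterion stated after Theorem~\ref{thm:codes}, write
$H=z^mh(z)$, where $z=e^{-\mathrm i\omega}$, $h(0)\ne0$ and $\deg h=l\ge1$.
The condition on the zeros says that $h$ is coprime to its conjugate
reversal $\widetilde h$, which equals $z^lh^*$ on the unit circle. So
$hp_1+\widetilde hp_2=z^l$ for polynomials $p_1,p_2$ of degree less than
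$l$. Divide by $z^l$ and take real parts. This gives (R1) with
$D_1=\frac12z^m(z^lp_1^*+p_2)$.

\section{Attainment of the Benchmark}\label{app:benchmark}
This standard calculation is not used in the proofs of the theorems. Let
$0<\rho\le1$. Draw codewords from the Gaussian law with spectrum $S_x$,
conditioned on a set of probability at least $1/4$ on which
$\norm x_n^2\le P$ and $\mu_x\to S_x$ uniformly. Before conditioning, its
density relative to the Gaussian law with spectrum $(1+\rho)B$ is
\[
 \prod_k\det K(\omega_k)\,
 \exp\Bigl\{-\frac{n\rho}{1+\rho}\norm{(S+\rho I)^{-1/2}Hx}_n^2\Bigr\}.
\]
On the conditioning set this is $e^{n\delta'+o(n)}$, where
$\delta'=\int(\log\det K+\tr K^{-1}-s)$. Gallager's bound and the Gaussian
integral of Lemma~\ref{lem:ml} give the ML exponent
\[
 \rho\int\log\det S-(1+\rho)\delta'-\rho R=E_0(\rho)-\rho R .
\]
Some code sequence in the class therefore attains it. Differentiation gives
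$E_0'(\rho)=C_\rho$, and $C_\rho$ decreases with $\rho$. For
$C_1\le R<C_0$, the supremum in~\eqref{eq:esp} is thus attained at some
$\rho\le1$.

\end{document}
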